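\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\opi}{\mathring{\pi}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{\Large\textbf{A Short Proof of the Representation Theorem\\ for Associative Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tang, and Zhang (2026) use five axioms to characterize a decision maker who notices alternatives at random, follows a network of associations from them, and chooses the best available alternative she reaches. We give a shorter, self-contained proof of their theorem, including necessity and uniqueness. One minimal-counterexample argument determines the probability of the default option. One alternating sum then finds a worst alternative in every set. The preference is thus obtained as a list, and neither completeness nor transitivity has to be verified.

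\medskip
\textit{Keywords}: associative network, consideration set, random choice, revealed preference

\medskip
\textit{JEL}: D01, D91
\end{abstract}

\section{Introduction}

A product that catches a shopper's eye can remind her of other products, even when it is sold out. \citet{LTZ} (henceforth LTZ) build a model of random choice on this observation. Their decision maker (DM) notices each observable alternative independently, adds whatever she can reach from the noticed alternatives in a directed network, and takes the best available member of the resulting set. If there is none, she takes a default option. The main theorem of LTZ says that five axioms characterize this behavior and that the attention probabilities, the network, and the preference are unique. In this paper, we give a simpler proof of that theorem.

To see where the difficulty lies, say that $x$ \textit{affects} $y$ if marking $x$ as sold out sometimes changes the probability of choosing $y$. The only axiom about preference requires that no two alternatives affect each other. On its face, this allows two alternatives to be unrelated, and it allows three to form a cycle. LTZ exclude these possibilities by two separate inclusion--exclusion calculations. We look instead for a \textit{worst} alternative. Keep a set $S$ observable, and add up the default probabilities over all available subsets of $S$ with alternating signs. The result is the probability that the DM considers all of $S$, which is positive. The corresponding sum for some $y\in S$ must therefore be nonzero. If any other member of $S$ failed to affect $y$, the terms of that sum would cancel in pairs. So all of them affect $y$. We put $y$ last, remove it, and repeat.

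This argument needs a formula for the default probability, which is the other substantial part of the theorem. LTZ derive the formula by turning revealed associations into paths in the network. We examine a smallest menu at which the formula fails. At such a menu, the only question is whether there is a \textit{single link} from an unavailable alternative to an available one, and either answer gives a contradiction.

Sections \ref{sec:prelim} and \ref{sec:model} recall the setting and the model. Section \ref{sec:axioms} states the axioms and the theorem, sketches the proof, and compares it with the original. Section \ref{sec:conclusion} concludes. The Appendix gives the complete proof, which relies on no outside result.

\subsection{Related Literature}

The model, the axioms, and the theorem are due to LTZ, and theirs is the only earlier proof we know. We keep their plan of treating the default option first and recovering the other choice probabilities as differences. Our necessity argument is also essentially theirs. Our contribution is the proof of the two steps that carry sufficiency, Lemmas \ref{lm:default} and \ref{lm:worst} below.

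Independent attention comes from \citet{MM}, as does the idea of revealing preference through the asymmetric effect of one alternative on another. \citet{BR} allow alternatives to be correlated. When the observable set is held fixed, the model of LTZ is a random categorization rule in the sense of \citet{Aguiar}, whose characterization assumes that revealed preference is acyclic. \citet{Ryan} weakens acyclicity to asymmetry and obtains preferences that are linear within each category. The principle that asymmetry orders alternatives that are considered together is therefore present in his work as well as in Lemma 1 of LTZ. We do not claim it as new.

Our alternating sum is a coefficient in M\"obius inversion, a standard tool in random choice since \citet{BM} and \citet{Falmagne}. In cooperative games such coefficients are called Harsanyi dividends. \citet{DHP} study allocations that give each coalition's dividend to one of its members. In their language, we locate the member of $S$ who receives its dividend.

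\section{Preliminaries}\label{sec:prelim}

We use the notation of LTZ. The set $X$ of alternatives is finite and nonempty. We abbreviate $A\cup B$, $A\cup\{x\}$, and $A\bs\{x\}$ to $AB$, $Ax$, and $A\bs x$. A \textit{menu} is a pair $(A,B)$ of disjoint, possibly empty, subsets of $X$. The members of $AB$ are \textit{observable}, and those of $A$ are \textit{available}.

A \textit{random choice rule} $\rho$ assigns a number $\rho(x|A,B)\in[0,1]$ to each alternative and menu, with $\rho(x|A,B)=0$ for $x\notin A$ and $0<\sum_{x\in A}\rho(x|A,B)<1$ for $A\neq\emptyset$. The remaining probability,
\[
\Phi(A,B)=1-\sum_{x\in A}\rho(x|A,B),
\]
goes to the default option. Thus $\Phi$ is always positive, and $\Phi(\emptyset,B)=1$. A \textit{preference ordering} is a strict total order $\succ$ on $X$.

\section{Association Based Consideration}\label{sec:model}

\textbf{Initial consideration set.} An \textit{attention probability function} assigns to each $x\in X$ a number $\pi_x\in(0,1)$. Put $\pi_A=\prod_{x\in A}\pi_x$ and $\opi_A=\prod_{x\in A}(1-\pi_x)$, where empty products equal one. When the observable set is $S$, the initial consideration set contains each $x\in S$ independently with probability $\pi_x$. It thus equals $C\subseteq S$ with probability $\pi_C\opi_{S\bs C}$.

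\bigskip
\noindent\textbf{Associative network and the final consideration set.} An \textit{associative network} $\N$ is a reflexive relation on $X$, and $x\N y$ is called a \textit{link} from $x$ to $y$. A \textit{path in $S$} is a sequence $z_0,\dots,z_m$ of members of $S$, with $m\ge0$, in which $z_{i-1}\N z_i$ for $1\le i\le m$. The final consideration set $\Gamma_S$ consists of the endpoints of the paths in $S$ that start in the initial consideration set. It is a random subset of $S$ that contains the initial set.\footnote{When the initial set is $C$, LTZ denote the final set by $\N_S^+(C)$.}

\bigskip
\noindent\textbf{Preference and choice.} The DM maximizes her preference over the available members of her final consideration set.

\begin{definition}
A tuple $(\pi,\N,\succ)$ represents $\rho$ as an association based consideration rule (ABC) if, for every menu $(A,B)$ and every $x\in A$,
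\begin{equation}\label{eq:abc}
\rho(x|A,B)=\Pr\bigl(x\text{ is the $\succ$-best member of }\Gamma_{AB}\cap A\bigr).
\end{equation}
\end{definition}

\section{Axioms and Representation Theorem}\label{sec:axioms}

Section \ref{sec:reform} expresses the model's default probability in terms of the network. Section \ref{sec:char} turns to the axioms and the theorem.

\subsection{Reformulation}\label{sec:reform}

Given $\N$, let $H(A,B)$ be the set of alternatives from which some path in $AB$ leads into $A$. Note that $A\subseteq H(A,B)\subseteq AB$. The following observations also appear in the argument of LTZ.

\begin{proposition}\label{prop:H}
Fix $\pi$, $\N$, and a menu $(A,B)$.

\emph{(i)} $\Pr(\Gamma_{AB}\cap A=\emptyset)=\opi_{H(A,B)}$.

\emph{(ii)} If $x\in B$ and $x\in H(A,B)$, then $H(Ax,B\bs x)=H(A,B)$.

\emph{(iii)} If $x\in B$ and $x\notin H(A,B)$, then $H(A,B\bs x)=H(A,B)$.
\end{proposition}

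\subsection{Characterization}\label{sec:char}

The axioms involve two relations that can be read from choices.

\begin{definition}
For a menu $(A,B)$ and $x\in X$, write $x\xrightarrow{B}A$ if $x\in A$ or $\Phi(A,B)\neq\Phi(A,B\bs x)$. For distinct $x,y\in X$, write $x\rhd y$, and say that $x$ affects $y$, if $\rho(y|A,B)\neq\rho(y|A\bs x,Bx)$ for some menu $(A,B)$ with $x,y\in A$.
\end{definition}

In Axioms 2--4, $(A,B)$ and $(C,D)$ range over all menus, and $x$ and $y$ over $X$.

\medskip
\noindent\textbf{Axiom 1---Default Independence:} For each $x\in X$, the ratio $\Phi(A,\emptyset)/\Phi(A\bs x,\emptyset)$ is the same for all sets $A$ that contain $x$.

\medskip
\noindent\textbf{Axiom 2---Idempotence:} If $x\in B$ and $x\xrightarrow{B}A$, then $\Phi(Ax,B\bs x)=\Phi(A,B)$.

\medskip
\noindent\textbf{Axiom 3---Expansion:} If $x\xrightarrow{D}C$, $C\subseteq A$, and $CD\subseteq AB$, then $x\xrightarrow{B}A$.

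\medskip
\noindent\textbf{Axiom 4---Path Connectedness:} If $x\neq y$, $x\xrightarrow{B}A$ holds, and $x\xrightarrow{B\bs y}A\bs y$ fails, then $x\xrightarrow{B\bs y}\{y\}$ and $y\xrightarrow{B\bs x}A$.

\medskip
\noindent\textbf{Axiom 5---Association Asymmetry:} If $x\rhd y$, then not $y\rhd x$.\footnote{Written out, this is the form in LTZ: for distinct $x,y\in A\cap C$, the inequality $\rho(y|A,B)\neq\rho(y|A\bs x,Bx)$ implies $\rho(x|C,D)=\rho(x|C\bs y,Dy)$.}

\begin{theorem}[LTZ, Theorem 1]\label{thm:main}
Axioms 1--5 are necessary and sufficient for a random choice rule to be an ABC. Every ABC is represented by exactly one tuple $(\pi,\N,\succ)$.
\end{theorem}

\noindent\textbf{Identification of the parameters.} The preference turns out to be $\rhd$ itself. As in LTZ, the other two parameters are given by
\begin{equation}\label{eq:id}
\pi_x=1-\Phi(\{x\},\emptyset),\qquad\text{and, for $x\neq y$,}\qquad x\N y\iff x\xrightarrow{\{x\}}\{y\}.
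\end{equation}

\medskip
\noindent\textbf{Proof sketch of Theorem \ref{thm:main}.} The substance is in sufficiency. Step 1 shows that
\begin{equation}\label{eq:default}
\Phi(A,B)=\opi_{H(A,B)}
\end{equation}
at every menu. Take a smallest counterexample. If a link runs from $B$ to $A$, Axioms 2 and 3 move its origin into $A$ and give a smaller counterexample. If no link does, Axiom 4 yields a contradiction. Step 2 uses the identity
\[
\sum_{A\subseteq S}(-1)^{|A|}\,\Phi(A,S\bs A)=\Pr(\Gamma_S=S)
\]
to list $X$ so that each alternative affects all later ones. By Axiom 5, none affects an earlier one. Step 3 makes the tail of the list unavailable and reads each choice probability as a difference of two default probabilities.

\bigskip
\noindent\textbf{Comparison with the original proof.} Step 1 replaces Lemmas 3--5 of LTZ. Those lemmas apply Axiom 4 repeatedly to reduce the available set to one alternative, construct a path to it by induction, partition $H(A,B)$ by distance from $A$, and then run two more inductions to move and to delete unavailable alternatives. Step 1 is a single induction that invokes each of Axioms 1--4 once and builds no path from the data.

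Step 2 replaces Lemmas 1 and 6 of LTZ. Those lemmas compute the default probability in two ways for a pair and in two ways for a hypothetical three-cycle. They then reconcile the relations revealed under different observable sets. Step 2 uses one identity and one relation, and it has no cases. Step 3 is common to both proofs.

\section{Conclusion}\label{sec:conclusion}

We have derived the characterization of ABCs from one minimal counterexample and one alternating sum. The second argument makes no use of the network. Steps 2 and 3 require only Axiom 5 and random sets $\Gamma_S\subseteq S$ such that $\Phi(A,B)=\Pr(\Gamma_{AB}\cap A=\emptyset)$ and $\Pr(\Gamma_S=S)>0$. For any other model of attention with the latter property, it is therefore enough to characterize the default probabilities and add Axiom 5.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:H}]
For (i), the final consideration set misses $A$ exactly when the initial one misses $H(A,B)$. For (ii), any path in $AB$ that ends at $x$ can be continued into $A$. For (iii), no path in $AB$ that ends in $A$ visits $x$.
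\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(Necessity)} Let $(\pi,\N,\succ)$ represent $\rho$. Proposition \ref{prop:H}(i) gives (\ref{eq:default}). In particular $\Phi(A,\emptyset)=\opi_A$, which implies Axiom 1. Next,
\begin{equation}\label{eq:arrow}
x\xrightarrow{B}A\iff x\in H(A,B).
\end{equation}
Both sides hold if $x\in A$, and both fail if $x\notin AB$. For $x\in B$, deleting $x$ from the menu strictly shrinks $H(A,B)$ when $x$ belongs to it, and otherwise leaves it unchanged by Proposition \ref{prop:H}(iii). So (\ref{eq:arrow}) follows from (\ref{eq:default}).

Axiom 2 now follows from Proposition \ref{prop:H}(ii), and Axiom 3 from the inclusion $H(C,D)\subseteq H(A,B)$. Under the hypotheses of Axiom 4, take a shortest path in $AB$ from $x$ into $A$. Its terms are distinct, and all but the last lie in $B$. It visits $y$, because $x\notin H(A\bs y,B\bs y)$. The part up to $y$ shows that $x\in H(\{y\},B\bs y)$, and the part from $y$ on shows that $y\in H(A,B\bs x)$.

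Finally, making $x$ unavailable while keeping it observable does not change the final consideration set. If $y\succ x$, it does not change whether $y$ is the best available member of that set either. Hence
\begin{equation}\label{eq:pref}
x\rhd y\ \Longrightarrow\ x\succ y,
\end{equation}
which gives Axiom 5.

\bigskip
\noindent\textbf{(Sufficiency)} Let $\rho$ satisfy Axioms 1--5. Define $\pi:X\to(0,1)$ and the reflexive relation $\N$ by (\ref{eq:id}). These determine $H$ and the random sets $\Gamma_S$.

\begin{lemma}\label{lm:default}
For every menu $(A,B)$, $\Phi(A,B)=\opi_{H(A,B)}=\Pr(\Gamma_{AB}\cap A=\emptyset)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:default}]
By Proposition \ref{prop:H}(i), only (\ref{eq:default}) needs proof. If $A=\emptyset$, both sides equal one. If $B=\emptyset$, it follows by iterating $\Phi(A,\emptyset)=(1-\pi_x)\Phi(A\bs x,\emptyset)$ for $x\in A$, which is Axiom 1. Suppose that (\ref{eq:default}) fails somewhere, and choose a counterexample $(A,B)$ that minimizes $|A|+2|B|$. Then $A$ and $B$ are nonempty.

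Suppose first that $x\N y$ for some $x\in B$ and $y\in A$. Then $x\in H(A,B)$, and $x\xrightarrow{B}A$ by (\ref{eq:id}) and Axiom 3. Axiom 2, minimality, and Proposition \ref{prop:H}(ii) give, in turn,
\[
\Phi(A,B)=\Phi(Ax,B\bs x)=\opi_{H(Ax,B\bs x)}=\opi_{H(A,B)},
\]
a contradiction.

So no link runs from $B$ to $A$, and $H(A',B')=A'$ whenever $A'\subseteq A$ and $B'\subseteq B$. By minimality, $\Phi(A',B')=\opi_{A'}$ at all of these menus except $(A,B)$, where the equality fails. Consequently, for these menus and for every $z\in B'$,
\begin{equation}\label{eq:only}
z\xrightarrow{B'}A'\iff (A',B')=(A,B).
\end{equation}
Fix $x\in B$. By (\ref{eq:only}), the hypotheses of Axiom 4 hold for every $y\in (AB)\bs x$. If $B\neq\{x\}$, take $y\in B\bs x$; the conclusion $y\xrightarrow{B\bs x}A$ contradicts (\ref{eq:only}). If $B=\{x\}$, take $y\in A$; the conclusion $x\xrightarrow{\{x\}}\{y\}$ is a link from $B$ to $A$, again a contradiction.
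\end{proof}

\begin{lemma}\label{lm:worst}
Every nonempty $S\subseteq X$ has a member $y$ such that $x\rhd y$ for all $x\in S\bs y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:worst}]
The sum $\sum_{A\subseteq T}(-1)^{|A|}$ equals one if $T=\emptyset$ and zero otherwise. Lemma \ref{lm:default} therefore gives
\[
\sum_{A\subseteq S}(-1)^{|A|}\,\Phi(A,S\bs A)
=\mathbb{E}\Bigl[\,\sum_{A\subseteq S\bs\Gamma_S}(-1)^{|A|}\Bigr]
=\Pr(\Gamma_S=S)\ge\pi_S>0.
\]
Substitute $\Phi(A,S\bs A)=1-\sum_{y\in S}\rho(y|A,S\bs A)$. The constant terms cancel because $S\neq\emptyset$, so some $y\in S$ satisfies
\[
\sum_{A\subseteq S}(-1)^{|A|}\,\rho(y|A,S\bs A)\neq0.
\]
Given $x\in S\bs y$, pair each set $A$ that contains $x$ with $A\bs x$. Paired terms carry opposite signs, and some pair does not cancel. For that pair, $\rho(y|A,S\bs A)\neq\rho(y|A\bs x,(S\bs A)x)$. Here $y\in A$, since otherwise both sides are zero. Thus $x\rhd y$.
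\end{proof}

Let $n=|X|$. Apply Lemma \ref{lm:worst} to $X$ to obtain $x_n$, then to $X\bs x_n$ to obtain $x_{n-1}$, and so on. This lists $X$ so that $x_i\rhd x_j$ whenever $i<j$. Define the preference ordering by $x_1\succ\dots\succ x_n$. By Axiom 5, no alternative affects an earlier one.

Fix a menu $(A,B)$. Put $S=AB$ and $A_k=A\cap\{x_1,\dots,x_k\}$ for $0\le k\le n$. Making the members of $A\bs A_k$ unavailable, one at a time, changes the choice probability of no member of $A_k$. Hence, by Lemma \ref{lm:default},
\[
\sum_{x\in A_k}\rho(x|A,B)=1-\Phi(A_k,S\bs A_k)=\Pr(\Gamma_S\cap A_k\neq\emptyset).
\]
For $x_k\in A$, subtracting the equation for $k-1$ from that for $k$ yields
\[
\rho(x_k|A,B)=\Pr(x_k\in\Gamma_S\text{ and }\Gamma_S\cap A_{k-1}=\emptyset),
\]
which is (\ref{eq:abc}).

\bigskip
\noindent\textbf{(Uniqueness)} An ABC satisfies the axioms, so it is represented by the tuple $(\pi,\N,\succ)$ just constructed. Let $(\pi',\N',\succ')$ be any representation. By the necessity part, it satisfies (\ref{eq:default}), (\ref{eq:arrow}), and (\ref{eq:pref}). Equation (\ref{eq:default}) at the menus $(\{x\},\emptyset)$ gives $\pi'=\pi$, and (\ref{eq:arrow}) at the menus $(\{y\},\{x\})$ gives $\N'=\N$. By (\ref{eq:pref}), $x_i\succ' x_j$ whenever $i<j$, so $\succ'$ equals $\succ$.
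\end{proof}

\begin{thebibliography}{9}

\bibitem[Aguiar(2017)]{Aguiar}
Aguiar, V. H. (2017): ``Random Categorization and Bounded Rationality,'' \textit{Economics Letters}, 159, 46--52.

\bibitem[Block and Marschak(1960)]{BM}
Block, H. D. and J. Marschak (1960): ``Random Orderings and Stochastic Theories of Responses,'' in \textit{Contributions to Probability and Statistics}, ed.\ by I. Olkin et al., Stanford University Press, 97--132.

\bibitem[Brady and Rehbeck(2016)]{BR}
Brady, R. L. and J. Rehbeck (2016): ``Menu-Dependent Stochastic Feasibility,'' \textit{Econometrica}, 84, 1203--1223.

\bibitem[Derks, Haller, and Peters(2000)]{DHP}
Derks, J., H. Haller, and H. Peters (2000): ``The Selectope for Cooperative Games,'' \textit{International Journal of Game Theory}, 29, 23--38.

\bibitem[Falmagne(1978)]{Falmagne}
Falmagne, J.-C. (1978): ``A Representation Theorem for Finite Random Scale Systems,'' \textit{Journal of Mathematical Psychology}, 18, 52--72.

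\bibitem[Li, Tang, and Zhang(2026)]{LTZ}
Li, J., R. Tang, and M. Zhang (2026): ``Associative Networks in Decision Making,'' arXiv:2608.09739.

\bibitem[Manzini and Mariotti(2014)]{MM}
Manzini, P. and M. Mariotti (2014): ``Stochastic Choice and Consideration Sets,'' \textit{Econometrica}, 82, 1153--1176.

\bibitem[Ryan(2026)]{Ryan}
Ryan, M. (2026): ``Category-Dependent Preferences and Stochastic Choice,'' \textit{Mathematical Social Sciences}, 140, 102514.

\end{thebibliography}

\end{document}
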